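\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tmu}{tree\textnormal{-}\mu}
\DeclareMathOperator{\ta}{tree\textnormal{-}\alpha}
\DeclareMathOperator{\simw}{simw}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tp}{top}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nN}{\overline{N}}

\title{Induced matching treewidth: polynomially tight biclique bounds\\
and polynomial $\chi$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abrishami et al.\ proved that graphs of bounded induced matching treewidth have bounded tree-independence number if they exclude an induced biclique, and bounded chromatic number if they exclude a clique. We strengthen both theorems.

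Let $K(\mu,t)$ be the largest tree-independence number of a graph with induced matching treewidth at most $\mu$ and no induced $K_{t,t}$. We prove that $K(\mu,t)=\binom{\mu+t}{t}^{\Theta(1)}$, uniformly for all $\mu\ge1$ and $t\ge2$. Moreover, $K(\mu,t)=O_t(\mu^t)$ and $K(\mu,t)=O_\mu(t^\mu)$, and both exponents are optimal within a factor of two. The best previous bounds were $O_t(\mu^{2t^2-2t})$ and $t^{O_\mu(1)}$. Our upper bounds hold even for graphs of sim-width at most $\mu$.

We also prove that graphs of induced matching treewidth at most $\mu$ satisfy $\chi\le(\omega+1)^{2\mu^2+5\mu}$. This answers the question of Abrishami et al.\ whether these classes are polynomially $\chi$-bounded.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and \emph{$K_{t,t}$-free} means having no induced $K_{t,t}$. For a vertex set $X$ we write $\alpha(X)$ and $\chi(X)$ for $\alpha(G[X])$ and $\chi(G[X])$.

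A \emph{tree decomposition} $(T,\beta)$ of $G$ assigns a bag $\beta(x)\subseteq V(G)$ to each node $x$ of a tree $T$, so that each set $T_v=\{x:v\in\beta(x)\}$ forms a nonempty subtree and $T_u\cap T_v\neq\emptyset$ for every edge $uv$. The \emph{tree-independence number} $\ta(G)$ is the minimum of $\max_x\alpha(\beta(x))$ over all tree decompositions \cite{DMS,Yolov}. A matching \emph{touches} a set if each of its edges has an end in that set. The \emph{induced matching treewidth} $\tmu(G)$ is the least $\mu$ such that, in some tree decomposition, no bag is touched by an induced matching with $\mu+1$ edges \cite{Yolov}.

A \emph{branch decomposition} of $G$ is a tree of maximum degree at most three whose leaves are the vertices of $G$. Each edge of this tree \emph{displays} a cut $(A,B)$ of $G$. The \emph{sim-width} $\simw(G)$ is the least $s$ such that, in some branch decomposition, no displayed cut is crossed by all the edges of an induced matching of $G$ of size $s+1$ \cite{KKST}. The three parameters are monotone under taking induced subgraphs, and
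\begin{equation}\label{eq:chain}
\simw(G)\le\tmu(G)\le\ta(G),
\end{equation}
where the first inequality is from \cite{BKR}; see also \cite[Section~2]{NR3}. For $\mu\ge1$ and $t\ge2$, let $K(\mu,t)$ be the maximum of $\ta(G)$ over all $K_{t,t}$-free graphs $G$ with $\tmu(G)\le\mu$.

\subsection*{Previous results}

Abrishami, Bria\'nski, Czy\.zewska, McCarty, Milani\v{c}, Rz\k{a}\.zewski and Walczak \cite{ABC} proved that $K(\mu,t)$ is finite, using nested applications of Ramsey's theorem. Alon, Milani\v{c} and Rz\k{a}\.zewski \cite{AMR} showed that $K(\mu,t)=O_t(\mu^{3t^2+1})$ and $K(t,t)\ge2^{\Omega(t)}$. The best previous upper bounds are due to Niu and Wang \cite{NW}, who proved that a $K_{t,t}$-free graph $G$ satisfies
\[
\ta(G)=O_t\bigl(s^{2t^2-2t}\bigr)\ \text{ if }\simw(G)\le s,
\qquad
\ta(G)\le t^{O_\mu(1)}\ \text{ if }\tmu(G)\le\mu .
\]
A qualitative version of the first statement was obtained independently by Nikabadi and Rz\k{a}\.zewski \cite{NR2}.

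The second theorem of \cite{ABC} states that classes of bounded $\tmu$ are $\chi$-bounded. It has been extended to more general parameters, including sim-width; see \cite{NR2,NR3} and the independent work of Bria\'nski, Giocanti, Legrand-Duchesne, Micek, Oum and Walczak reported in \cite{NR3}. The bound in \cite{ABC} is superexponential in $\omega$. Whether a polynomial bound holds was asked in \cite[Section~5]{ABC} and again in \cite[Section~5]{AMR}. Polynomial bounds were known when a fixed induced biclique is also excluded \cite{ABC,NR3}, and when the whole graph has no large induced matching \cite{Wagon}.

\subsection*{New results}

\begin{theorem}\label{thm:upper}
Let $s\ge1$ and $t\ge2$ be integers, and let $G$ be a $K_{t,t}$-free graph with $\simw(G)\le s$. Then
\begin{align}
\ta(G)&\le 14\,t\,\bigl(22(1+s/t)\bigr)^t, \label{eq:u1}\\
\ta(G)&\le 784\,s\,(6t)^s, \label{eq:u2}\\
\ta(G)&\le 6272\,st\,\bigl(44(1+t/s)\bigr)^s. \label{eq:u3}
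\end{align}
In particular, $\ta(G)\le\binom{s+t}{t}^{C}$ for an absolute constant $C$.
\end{theorem}

Bound \eqref{eq:u1} lowers the exponent of $s$ from $2t^2-2t$ to $t$. Bound \eqref{eq:u2} extends the second theorem of \cite{NW} to sim-width, with the explicit exponent $s$. Together with a random construction, these bounds determine $K(\mu,t)$ up to a polynomial over the entire range of the two parameters.

\begin{theorem}\label{thm:tight}
There are absolute constants $c,C>0$ such that, for all $\mu\ge1$ and $t\ge2$,
\[
\binom{\mu+t}{t}^{c}\le K(\mu,t)\le\binom{\mu+t}{t}^{C}.
\]
For fixed $t$ we have $\mu^{t/2-o(1)}\le K(\mu,t)=O(\mu^t)$. For fixed $\mu$ we have $t^{\mu/2-o(1)}\le K(\mu,t)=O(t^\mu)$.
\end{theorem}

Along the way we prove an inequality that needs no forbidden subgraph. Let $\bd(G)$, the \emph{bipartite degeneracy} of $G$, be the largest minimum degree of an induced bipartite subgraph of $G$.

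\begin{theorem}\label{thm:product}
Every graph $G$ with at least one edge satisfies
\[
\max\{\simw(G),\bd(G)\}\le\ta(G)\le56\,\simw(G)\,\bd(G).
\]
\end{theorem}

The upper bound is optimal up to the constant factor (Remark~\ref{rem:grid}). Finally, we answer the question about polynomial $\chi$-boundedness.

\begin{theorem}\label{thm:chi}
Every graph $G$ with $\tmu(G)\le\mu$ satisfies $\chi(G)\le(\omega(G)+1)^{2\mu^2+5\mu}$.
\end{theorem}

\subsection*{Methods and credit}

As in \cite{NW,NR2}, we bound $\ta$ by covering the edges across a cut with a set of small independence number. That such covers exist in $K_{t,t}$-free graphs follows from a lemma of Hajebi and Spirkl \cite{HS}. We obtain much better covers by applying linear programming duality and counting the edges between two random independent sets drawn from the dual solution. Linear programming has been used for related separator and hitting set problems in \cite{CEL,CR}. The K\H{o}v\'ari--S\'os--Tur\'an argument and VC-dimension were brought to this problem in \cite{AMR} and \cite{NW}, respectively. Our lower bound is an off-diagonal version of the one in \cite{AMR}.

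Theorem~\ref{thm:chi} is proved in Section~\ref{sec:chi}, which can be read on its own. As in \cite{ABC,Wagon}, we lower $\mu$ by passing to the common non-neighbours of an edge. The main new step is Lemma~\ref{lem:rep}. It picks a representative from each bag so that every subtree $T_v$ sees only polynomially many representatives.

\section{Covers with small independence number}\label{sec:cover}

For $F\subseteq E(G)$, let $\im(F)$ be the largest size of an induced matching of $G$ contained in $F$. A \emph{cover} of $F$ is a vertex set containing an end of every edge of $F$. Let $\tau(F)$ be the minimum of $\alpha(X)$ over all covers $X$ of $F$. We write $E(A,B)$ for the set of edges crossing a cut $(A,B)$.

The next lemma appears in \cite{NW} with $8k+1$ in place of $7k$. We include a direct proof by the standard recursive construction.

\begin{lemma}\label{lem:transfer}
Let $k\ge1$. If $G$ has a branch decomposition in which every displayed cut $(A,B)$ satisfies $\tau(E(A,B))\le k$, then $\ta(G)\le7k$.
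\end{lemma}

\begin{proof}
We may assume that $k$ is an integer. For every set $I$ of at least two vertices, some displayed cut has at least $|I|/3$ elements of $I$ on each side. Otherwise, orient each edge of the tree towards the side with more than $2|I|/3$ elements. Neither a leaf nor an internal node can then be a sink, which is impossible.

We prove the following by induction on $|U|$: if $W\subseteq U\subseteq V(G)$ and $\alpha(W)\le6k$, then $G[U]$ has a tree decomposition in which all bags have independence number at most $7k$ and some bag contains $W$.

If $\alpha(U)\le6k$, use a single bag. Otherwise enlarge $W$ within $U$ until $\alpha(W)=6k$, and let $I\subseteq W$ be independent of size $6k$. Take a displayed cut $(A,B)$ with $|I\cap A|,|I\cap B|\ge2k$. Take $X\subseteq U$ with $\alpha(X)\le k$ covering the crossing edges of $G[U]$. Put
\[
U_1=(U\cap A)\cup X,\qquad U_2=(U\cap B)\cup X,\qquad W_i=(W\cap U_i)\cup X .
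\]
There is no edge between $U_1\setminus X$ and $U_2\setminus X$, and each of these sets contains at least $k$ elements of $I$. Hence $U_i\ne U$ and $\alpha(W_i\setminus X)\le\alpha(W)-k=5k$, so $\alpha(W_i)\le6k$. Apply induction to $(U_1,W_1)$ and $(U_2,W_2)$, and join the bags containing $W_1$ and $W_2$ to a new bag $W\cup X$. This is a tree decomposition of $G[U]$, and $\alpha(W\cup X)\le7k$.
\end{proof}

Two edges \emph{conflict} if an end of one is adjacent to an end of the other. In particular, every edge conflicts with itself and with every edge that shares an end with it. A set of edges is an induced matching exactly when no two distinct members conflict. For a weighting $y\colon F\to\mathbb R_{\ge0}$, put
\[
|y|=\sum_{f\in F}y_f,\qquad y(v)=\sum_{f\in F:\,v\in f}y_f,\qquad
Q(y)=\sum_{(f,g)\in F^2\text{ conflicting}}y_fy_g .
\]

\begin{lemma}\label{lem:turan}
Let $\im(F)\le s$, and let $y$ be a weighting of $F$ with $|y|>0$.
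\begin{enumerate}
\item[(a)] $Q(y)\ge|y|^2/s$.
\item[(b)] For every $\varepsilon\in(0,1)$ there is a set $F'\subseteq F$ of total weight $w\ge(1-\varepsilon)^s|y|$ such that each edge of $F'$ conflicts with edges of $F'$ of total weight at least $\varepsilon w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly select a remaining edge and delete all remaining edges that conflict with it. The selected edges form an induced matching, so there are at most $s$ steps.

For (a), continue until no edge remains, always selecting an edge that minimises the deleted weight. If weight $w_i$ is deleted in step $i$, then every edge deleted in that step conflicts with weight at least $w_i$. Thus $Q(y)\ge\sum_iw_i^2\ge|y|^2/s$.

For (b), continue as long as some selection deletes less than an $\varepsilon$-fraction of the remaining weight, and let $F'$ be the set that remains.
\end{proof}

Call $y$ \emph{feasible} if there is a random independent set $I$ of $G$ with $\Pr[v\in I]\ge y(v)$ for all $v$. By discarding vertices from $I$ at random, we can then arrange that $\Pr[v\in I]=y(v)$ for all $v$. A restriction of a feasible weighting to a subset of $F$ is feasible.

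\begin{lemma}\label{lem:lp}
Every $F\subseteq E(G)$ has a feasible weighting $y$ with $\tau(F)\le2|y|$.
\end{lemma}

\begin{proof}
Consider the linear program that minimises $z\in\mathbb R$ subject to
\[
x_u+x_v\ge1\quad(uv\in F),\qquad \sum_{v\in I}x_v\le z\quad(I\text{ independent}),\qquad x\ge0.
\]
For an optimal solution, $X=\{v:x_v\ge1/2\}$ covers $F$ and has $\alpha(X)\le2z$. The dual program maximises $|y|$ over $y,\lambda\ge0$ with $\sum_I\lambda_I=1$ and $y(v)\le\sum_{I\ni v}\lambda_I$ for all $v$. By duality, there is a feasible $y$ with $|y|=z$.
\end{proof}

For independent sets $I,J$, let $e(I,J)$ be the number of adjacent pairs in $I\times J$. The vertices of $I\cap J$ are isolated in $G[I\cup J]$, so this graph is bipartite and has exactly $e(I,J)$ edges.

\begin{lemma}\label{lem:sample}
Let $\delta,L\ge0$, and suppose that $e(I,J)\le\delta|I||J|+L(|I|+|J|)$ for all independent sets $I,J$ of $G$. Then every feasible weighting $y$ satisfies $Q(y)\le4\delta|y|^2+4L|y|$.
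\end{lemma}

\begin{proof}
Sample two independent sets $I,J$, independently of each other, with $\Pr[v\in I]=\Pr[v\in J]=y(v)$ for all $v$. Then $\E|I|=\E|J|=2|y|$. For every conflicting pair $(f,g)$ there are adjacent vertices $u\in f$ and $v\in g$. Hence
\[
Q(y)\le\sum_{(u,v):\,uv\in E(G)}y(u)y(v)=\E\,e(I,J)\le4\delta|y|^2+4L|y|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $s=\simw(G)$ and $b=\bd(G)$. Both are positive. Induced bipartite subgraphs of $G$ are $b$-degenerate, so Lemma~\ref{lem:sample} applies with $\delta=0$ and $L=b$. Let $F\neq\emptyset$ satisfy $\im(F)\le s$, and take $y$ from Lemma~\ref{lem:lp}. Then
\[
|y|^2/s\le Q(y)\le4b|y|,
\]
so $\tau(F)\le2|y|\le8sb$. Lemma~\ref{lem:transfer} gives $\ta(G)\le56sb$.

By \eqref{eq:chain}, it remains to show that $b\le\ta(G)$. Let $H$ be an induced bipartite subgraph of minimum degree $b$. Root any tree decomposition of $H$, and choose $v$ so that the highest node of $T_v$ is as deep as possible. The bag at that node contains the independent set $N_H(v)$. Thus $b\le\ta(H)\le\ta(G)$.
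\end{proof}

\section{Excluding a biclique}

We first prove \eqref{eq:u1}, using a form of the K\H{o}v\'ari--S\'os--Tur\'an inequality \cite{KST}.

\begin{lemma}\label{lem:kst}
If $I,J$ are independent sets of a $K_{t,t}$-free graph and $0<\delta\le1$, then
\[
e(I,J)\le\delta|I||J|+t\delta^{1-t}(|I|+|J|).
\]
\end{lemma}

\begin{proof}
Let $n=|I|$. The claim is clear if $n<t$, so assume $n\ge t$. For $v\in J$, put $d_v=|N(v)\cap I|$ and $z_v=\max\{d_v-t+1,0\}/n$. Any $t$ vertices of $I$ have fewer than $t$ common neighbours in $J$, so
\[
\sum_{v\in J}z_v^t\le\sum_{v\in J}\binom{d_v}{t}\Big/\binom nt\le t.
\]
Since $z\le\delta+\delta^{1-t}z^t$ for all $z\ge0$, we get
\[
e(I,J)\le t|J|+n\sum_{v\in J}z_v\le t|J|+\delta n|J|+t\delta^{1-t}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:u1}]
Let $F\ne\emptyset$ satisfy $\im(F)\le s$, and take $y$ from Lemma~\ref{lem:lp}. Put $\varepsilon=t/(s+t)$ and $\delta=\varepsilon/8$. Take $F'$ and $w$ from Lemma~\ref{lem:turan}(b), and let $y'$ be the restriction of $y$ to $F'$. By Lemmas~\ref{lem:sample} and~\ref{lem:kst},
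\[
8\delta w^2\le Q(y')\le4\delta w^2+4t\delta^{1-t}w .
\]
Thus $w\le t\delta^{-t}$. Also $(1-\varepsilon)^{-s}=(1+t/s)^s\le\mathrm e^t$, and therefore
\[
\tau(F)\le2|y|\le2\mathrm e^tw\le2t\bigl(8\mathrm e(1+s/t)\bigr)^t.
\]
Since $8\mathrm e<22$, Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

For the other two bounds, let $M(s,t)$ be the supremum of the sizes of matchings in $K_{t,t}$-free bipartite graphs that have no induced matching with $s+1$ edges. Thus $M(0,t)=0$.

\begin{lemma}\label{lem:M1}
$M(s,t)<(6t)^s$.
\end{lemma}

\begin{proof}
We use induction on $s$. For $s\ge1$, put $m=M(s-1,t)+1$ and $z=tm$. It suffices to show that $M(s,t)<6z$. Otherwise there is a $K_{t,t}$-free bipartite graph $H$ with no induced matching of size $s+1$ and with a perfect matching $P$ of size $6z$.

Let $\nN(v)$ be the set of non-neighbours of $v$ on the side opposite to $v$. For every edge $uv$, the graph $H[\nN(u)\cup\nN(v)]$ has no induced matching of size $s$. By K\H{o}nig's theorem it has a vertex cover $Z_{uv}$ of size at most $m-1$. Call a vertex \emph{high} if its degree is at least $t$, and \emph{low} otherwise.

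\emph{Step 1: every high vertex $v$ has $|\nN(v)|<z$.}
Let $u_1,\dots,u_t$ be distinct neighbours of $v$. If $|\nN(v)|\ge z$, then at least $z-t(m-1)=t$ edges $ww'\in P$ have $w\in\nN(v)$ and avoid all the sets $Z_{u_iv}$. For each such edge, $w'$ is adjacent to every $u_i$, since otherwise $Z_{u_iv}$ would have to cover $ww'$. This gives a $K_{t,t}$, a contradiction.

\emph{Step 2: each side has at least $4z$ high vertices.}
For an edge $uv$, all but at most $m-1$ edges of $P$ contain a neighbour of $u$ or of $v$. So $\deg u+\deg v\ge6z-m+1\ge2t$, and $u$ or $v$ is high. Applying this to the edges of $P$, we see that some side has $h\ge3z$ high vertices. Each low vertex on the other side is nonadjacent to at least $h-t\ge h/2$ of them. By Step 1 there are at most $hz$ such nonadjacent pairs. Hence the other side has at most $2z$ low vertices, and so at least $4z$ high ones. Now repeat the count with the sides exchanged.

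\emph{Step 3: the contradiction.}
Let $H'$ be the subgraph induced by the high vertices, and from now on take $\nN(\cdot)$ in $H'$. Choose $v\in V(H')$ with $r=|\nN(v)|$ maximum. Then $r<z$, so $v$ has distinct neighbours $u_1,\dots,u_t$ in $H'$. Put $Y=\bigcup_i\nN(u_i)$. We claim that $|Y|\le3z$.

If $r\le2m$, then $|Y|\le tr\le2z$. Suppose that $r>2m$. A vertex of $\nN(u_i)\setminus Z_{u_iv}$ has fewer than $m$ neighbours in $\nN(v)$, and hence at least $r/2$ non-neighbours there. By the maximality of $r$, there are at most $r^2$ nonadjacent pairs between $\nN(v)$ and $Y$. So at most $2r$ vertices of $Y$ lie outside $\bigcup_iZ_{u_iv}$, and $|Y|\le2r+z\le3z$, as claimed.

By Step 2, the vertices $u_1,\dots,u_t$ have at least $4z-3z\ge t$ common neighbours, a contradiction.
\end{proof}

\begin{lemma}\label{lem:M2}
For $s\ge1$, we have $M(s,t)\le8t\bigl(44(1+t/s)\bigr)^s$.
\end{lemma}

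\begin{proof}
Take a graph and a matching that attain $M(s,t)$. Apply Lemma~\ref{lem:turan}(b) to this matching, with unit weights and $\varepsilon=1/2$. We obtain a submatching of size $n\ge2^{-s}M(s,t)$ in which every edge conflicts with at least $n/2$ edges. Let $H$, with sides $A$ and $B$, be induced by its ends. Each edge $uv$ of the submatching has $\deg_Hu+\deg_Hv\ge n/2$, so $H$ has at least $n^2/4$ edges.

It suffices to show that $n\le8t(22(1+t/s))^s$, so assume $n\ge8t$. Let $S$ consist of the $8t$ vertices of $B$ with the largest degrees. At least $2tn$ edges meet $S$. The vertices of $A$ with fewer than $t$ neighbours in $S$ account for at most $tn$ of them. Hence at least $n/8$ vertices $a\in A$ have a trace $N(a)\cap S$ of size at least $t$. Each such trace belongs to fewer than $t$ vertices, as $H$ is $K_{t,t}$-free.

The traces shatter no set of size $s+1$, because vertices cutting out its singletons would give an induced matching of size $s+1$. By the Sauer--Shelah lemma \cite{Sauer,Shelah}, the number of traces is at most
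\[
\sum_{i=0}^s\binom{8t}{i}\le\binom{8t+s}{s}\le\Bigl(\frac{\mathrm e(8t+s)}{s}\Bigr)^s\le\bigl(22(1+t/s)\bigr)^s.
\]
Thus $n/8\le t(22(1+t/s))^s$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:upper}]
We may assume that $G$ has an edge. Let $H$ be an induced bipartite subgraph of minimum degree $\bd(G)$, with sides $L$ and $R$. Take a branch decomposition witnessing $\simw(H)\le s$. The edges crossing a displayed cut $(A,B)$ are exactly the edges of the two induced subgraphs
\[
H[(A\cap L)\cup(B\cap R)]\quad\text{and}\quad H[(A\cap R)\cup(B\cap L)].
\]
Neither has an induced matching of size $s+1$. By K\H{o}nig's theorem, each has a vertex cover of size at most $M(s,t)$. By Theorem~\ref{thm:product} and Lemma~\ref{lem:transfer}, we get $\bd(G)=\bd(H)\le\ta(H)\le14M(s,t)$. Applying Theorem~\ref{thm:product} to $G$ now gives
\[
\ta(G)\le784\,s\,M(s,t).
\]
Lemmas~\ref{lem:M1} and~\ref{lem:M2} yield \eqref{eq:u2} and \eqref{eq:u3}.

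Finally, $\binom{s+t}{t}$ is at least each of $s+t$, $2^{\min\{s,t\}}$, $(1+s/t)^t$ and $(1+t/s)^s$. So the last assertion follows from \eqref{eq:u1} when $t\le s$, and from \eqref{eq:u3} when $s\le t$.
\end{proof}

\section{Lower bounds}

We use a standard fact \cite[Lemma~7.19]{Cygan}: every tree decomposition of a graph $G$ has a bag $X$ such that each component of $G-X$ has at most $|V(G)|/2$ vertices. Call such a bag \emph{balanced}. The components of $G-X$ can then be grouped into two sets with at most $2|V(G)|/3$ vertices each.

\begin{lemma}\label{lem:random}
Let $\mu\ge1$, $t\ge2$ and $n\ge1$ be integers, and let $p\in(0,1)$. If $n^2p^t\le1$, $n^2(1-p)^\mu\le1$ and $pn\ge48$, then $K(\mu,t)\ge n/12$.
\end{lemma}

\begin{proof}
Take a random bipartite graph $G$ with sides $A,B$ of size $n$ and edge probability $p$. By union bounds:
\begin{itemize}
\item $G$ contains $K_{t,t}$ with probability at most $(n^2p^t)^t/(t!)^2\le1/4$;
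\item $G$ has an induced matching of size $\mu+1$ with probability at most $(n^2(1-p)^\mu)^{\mu+1}/(\mu+1)!\le1/2$;
\item some $A'\subseteq A$ and $B'\subseteq B$, both of size at least $n/4$, have no edge between them with probability at most $4^n\mathrm e^{-pn^2/16}\le(4\mathrm e^{-3})^n<1/4$.
\end{itemize}
Fix $G$ for which none of these events occurs. Then $G$ is $K_{t,t}$-free and $\tmu(G)\le\mu$.

Let $X$ be a balanced bag of any tree decomposition of $G$. Partition $V(G)\setminus X$ into sets $L,R$ of size at most $4n/3$ with no edge between them. Suppose that $|X|\le n/6$. Then $|L|,|R|\ge n/2$, and we may assume that $|L\cap A|\ge n/4$. It follows in turn that $|R\cap B|<n/4$, that $|R\cap A|>n/4$, and that $|L\cap B|<n/4$. So $|B|<n/2+n/6$, a contradiction. Hence $\alpha(X)\ge|X|/2\ge n/12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bounds follow from Theorem~\ref{thm:upper} and \eqref{eq:chain}. Put $N=\binom{\mu+t}{t}$. The $5$-cycle shows that $K(\mu,t)\ge2$. So for the uniform lower bound it suffices to show that $K(\mu,t)\ge N^{1/4}/24$ when $N$ exceeds an absolute constant.

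First let $t=2$. The $1$-subdivisions of complete graphs are bipartite and $K_{2,2}$-free. They have unbounded treewidth, and hence unbounded $\ta$. Deleting a vertex lowers $\ta$ by at most one, so one of their induced subgraphs has $\ta$ exactly $\mu$. By \eqref{eq:chain}, $K(\mu,2)\ge\mu\ge\sqrt{N/3}$. This proves both lower bounds for $t=2$.

Now let $t\ge3$, and put
\[
\theta=\min_{0\le p\le1}\max\{p^t,(1-p)^\mu\}.
\]
The minimum is attained at the value $p\in(0,1)$ with $p^t=(1-p)^\mu=\theta$. By the binomial theorem, $N\theta^2=Np^t(1-p)^\mu\le1$. Let $n=\lfloor\theta^{-1/2}\rfloor$. Since $p\ge\theta^{1/3}$, we have $pn\ge\theta^{-1/6}/2\ge N^{1/12}/2$. So for $N\ge96^{12}$, Lemma~\ref{lem:random} gives
\[
K(\mu,t)\ge\theta^{-1/2}/24\ge N^{1/4}/24 .
\]
For fixed $t$ and large $\mu$, substituting $p=t\ln\mu/\mu$ in the definition of $\theta$ shows that $\theta\le(t\ln\mu/\mu)^t$. Symmetrically, $\theta\le(\mu\ln t/t)^\mu$ for fixed $\mu$ and large $t$. These give the remaining lower bounds.
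\end{proof}

\begin{remark}\label{rem:grid}
The product in Theorem~\ref{thm:product} cannot be improved beyond the constant. Let $n\ge2$ and $r\ge1$. Form $G$ from the $n\times n$ grid by replacing each vertex with a class of $r$ pairwise nonadjacent twins. The grid is $2$-degenerate, so $\bd(G)\le2r$. It has treewidth $n$, and an induced matching of $G$ uses at most one vertex from each class, so $\simw(G)\le\tmu(G)\le n+1$.

If $|X|<nr/4$, then more than $3n/4$ rows and at least one column have no class contained in $X$. Their vertices outside $X$ form a connected set of size greater than $3n^2r/4-nr/4\ge|V(G)|/2$. So every balanced bag has at least $nr/4$ vertices. As $G$ is bipartite, $\ta(G)\ge nr/8$.
\end{remark}

\section{Polynomial \texorpdfstring{$\chi$}{chi}-boundedness}\label{sec:chi}

We use three classical facts.
\begin{enumerate}
\item[(F1)] Pairwise intersecting subtrees of a tree have a common node, and intersection graphs of subtrees are chordal, hence perfect. So if every node lies in at most $k$ members of a family of subtrees, the family can be $k$-coloured with intersecting members receiving different colours.
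\item[(F2)] (Erd\H{o}s and Szekeres \cite{ES}.) A graph with independence number at most $\mu$ and clique number at most $\omega$ has fewer than $\binom{\omega+\mu}{\mu}\le(\omega+1)^\mu$ vertices.
\item[(F3)] (Wagon \cite{Wagon}.) A graph with clique number at most $\omega$ and no induced matching of size $\mu+1$ has chromatic number at most $\omega^{2\mu}$.
\end{enumerate}

For Lemmas~\ref{lem:leaf}--\ref{lem:hit}, fix integers $\mu,\omega\ge1$ and a nonempty graph $G$ with $\tmu(G)\le\mu$ and $\omega(G)\le\omega$. Put
\[
m=(\omega+1)^\mu.
\]
Among the tree decompositions witnessing $\tmu(G)\le\mu$, choose $(T,\beta)$ with $\sum_x|\beta(x)|$ minimum. Empty bags are allowed.

\begin{lemma}\label{lem:leaf}
If $|T_v|\ge2$ and $\ell$ is a leaf of $T_v$, then $v$ has a neighbour $u$ with $T_u\cap T_v=\{\ell\}$.
\end{lemma}

\begin{proof}
Otherwise, removing $v$ from $\beta(\ell)$ leaves a tree decomposition that still witnesses $\tmu(G)\le\mu$. This contradicts minimality.
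\end{proof}

For $v\in V(G)$, let
\[
Y_v=\{w\in V(G)\setminus N(v):T_w\cap T_v\ne\emptyset\}.
\]
Note that $v\in Y_v$. We regard the empty graph as having $\tmu=0$.

\begin{lemma}\label{lem:non}
For every vertex $v$ there is a node $\ell$ such that $\tmu(G[Y_v\setminus\beta(\ell)])\le\mu-1$.
\end{lemma}

\begin{proof}
If $T_v=\{\ell\}$, then $Y_v\subseteq\beta(\ell)$. Otherwise let $\ell$ be a leaf of $T_v$, take $u$ from Lemma~\ref{lem:leaf}, and put $Z=Y_v\setminus\beta(\ell)$. Then $u,v\notin Z$, and $v$ has no neighbour in $Z$. If $u$ had a neighbour $w\in Z$, then $T_u,T_v,T_w$ would have a common node by (F1). This node would be $\ell$, contradicting $w\notin\beta(\ell)$. So $u$ has no neighbour in $Z$ either.

Every $T_w$ with $w\in Z$ meets $T_v$. By (F1), the bags $\beta(x)\cap Z$ for $x\in T_v$ therefore form a tree decomposition of $G[Z]$. If an induced matching of $G[Z]$ touches one of these bags $\beta(x)\cap Z$, then adding $uv$ gives an induced matching of $G$ that touches $\beta(x)$. So the original matching has at most $\mu-1$ edges.
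\end{proof}

Call a set $D\subseteq V(G)$ \emph{irredundant} if each $v\in D$ has a \emph{private node}, that is, a node of $T_v$ lying in no $T_w$ with $w\in D\setminus\{v\}$.

\begin{lemma}\label{lem:irr}
Every irredundant subset of a bag has at most $m$ vertices.
\end{lemma}

\begin{proof}
Subsets of irredundant sets are irredundant. By (F2), it suffices to rule out an independent irredundant set $D\subseteq\beta(y)$ of size $\mu+1$. Suppose there is one, and root $T$ at $y$. For $v\in D$, let $x_v$ be a private node, and let $B_v$ consist of $x_v$ and its descendants. Since $|D|\ge2$, we have $x_v\ne y$.

For distinct $v,w\in D$, the subtree $T_w$ contains $y$ but not $x_v$, so $T_w\cap B_v=\emptyset$. In particular $x_w\notin B_v$, and symmetrically $x_v\notin B_w$. Hence $B_v\cap B_w=\emptyset$.

Let $\ell_v$ be a deepest node of $T_v\cap B_v$. Its parent lies in $T_v$ and none of its children does, so it is a leaf of $T_v$. By Lemma~\ref{lem:leaf}, $v$ has a neighbour $u_v$ with $T_{u_v}\cap T_v=\{\ell_v\}$. The subtree $T_{u_v}$ contains $\ell_v$ but not its parent, so $T_{u_v}\subseteq B_v$. Thus, for $w\in D\setminus\{v\}$, the subtree $T_{u_v}$ is disjoint from both $T_w$ and $T_{u_w}$. Since $D$ is independent, $\{vu_v:v\in D\}$ is an induced matching of size $\mu+1$ touching $\beta(y)$, a contradiction.
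\end{proof}

For a node $y$, put $U_y=\bigcup_{w\in\beta(y)}T_w$. Fix an inclusion-minimal set $C_y\subseteq\beta(y)$ whose subtrees have union $U_y$. This set is irredundant, so
\begin{equation}\label{eq:cover}
U_y=\bigcup_{w\in C_y}T_w\qquad\text{and}\qquad|C_y|\le m .
\end{equation}

\begin{lemma}\label{lem:rep}
One can choose a vertex $\rho(x)\in\beta(x)$ for every node $x$ with a nonempty bag, so that $|\rho(U_y)|\le m^4$ for every node $y$.
\end{lemma}

\begin{proof}
Root $T$ arbitrarily, and let $\tp(v)$ be the highest node of $T_v$. Order $V(G)$ linearly by increasing depth of $\tp(v)$, breaking ties arbitrarily, and denote this order by $\preceq$. For each node $x$ with a nonempty bag, let $o(x)$ be the first vertex of $\beta(x)$. Then
\begin{equation}\label{eq:old}
x\in T_w\quad\Longrightarrow\quad o(x)\in\beta(\tp(w)).
\end{equation}
Indeed, $o(x)\preceq w$, so $\tp(w)$ lies on the path from $\tp(o(x))$ down to $x$, and this path is contained in $T_{o(x)}$.

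We build a set $P$ of nodes, starting with $P=\emptyset$. Scan the nodes $x$ with nonempty bags in nondecreasing order of $o(x)$. Add $x$ to $P$ if $T_{o(x)}$ contains no node of $P$ so far. At the end, every $T_{o(x)}$ meets $P$. We claim that
\begin{equation}\label{eq:private}
T_{o(p)}\cap P=\{p\}\qquad\text{for every }p\in P.
\end{equation}
Suppose that $q\in T_{o(p)}\cap P$ and $q\ne p$. Then $q$ was added after $p$, so $o(p)\preceq o(q)$. Since $o(p)\in\beta(q)$, we also have $o(q)\preceq o(p)$. Hence $o(q)=o(p)$ and $p\in T_{o(q)}$, so $q$ would not have been added. This proves \eqref{eq:private}.

Let $w$ be any vertex. By \eqref{eq:private}, the vertices $o(p)$ with $p\in P\cap T_w$ are distinct and form an irredundant set. By \eqref{eq:old}, they all lie in one bag. Lemma~\ref{lem:irr} gives $|P\cap T_w|\le m$. By \eqref{eq:cover}, it follows that
\begin{equation}\label{eq:few}
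|P\cap U_y|\le m^2\qquad\text{for every node }y.
\end{equation}

For each node $x$ with a nonempty bag, choose $p(x)\in P\cap T_{o(x)}$. Then $o(x)\in\beta(p(x))$, so $x\in T_{o(x)}\subseteq U_{p(x)}$. By \eqref{eq:cover}, we can choose $\rho(x)\in C_{p(x)}$ with $x\in T_{\rho(x)}$.

If $x\in T_w$, then \eqref{eq:old} gives $p(x)\in P\cap U_{\tp(w)}$. By \eqref{eq:few}, $p(x)$ takes at most $m^2$ values as $x$ ranges over $T_w$. Each value allows at most $m$ choices of $\rho(x)$, so $|\rho(T_w)|\le m^3$. One more application of \eqref{eq:cover} gives $|\rho(U_y)|\le m^4$.
\end{proof}

\begin{lemma}\label{lem:hit}
There is a set $X\subseteq V(G)$ with $\omega(G-X)<\omega(G)$ and $\chi(X)\le m^4\max_v\chi(Y_v)$.
\end{lemma}

\begin{proof}
Take $\rho$ from Lemma~\ref{lem:rep}, and put
\[
X=\{w\in V(G):\rho(x)\notin N(w)\text{ for some }x\in T_w\}.
\]
This includes the case $\rho(x)=w$. Let $Q$ be a nonempty clique of $G-X$. By (F1), $Q$ lies in some bag $\beta(x)$. By the definition of $X$, the vertex $\rho(x)$ is adjacent to every vertex of $Q$. Hence $|Q|<\omega(G)$.

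For each $w\in X$, fix a node $x_w\in T_w$ with $\rho(x_w)\notin N(w)$. The sets $X_v=\{w\in X:\rho(x_w)=v\}$ partition $X$, and $X_v\subseteq Y_v$. For each $v$ with $X_v\ne\emptyset$, put
\[
S_v=T_v\cup\bigcup_{w\in X_v}T_w .
\]
This is a subtree, because each $T_w$ in the union meets $T_v$.

We claim that $y\in S_v$ implies $v\in\rho(U_y)$. Choose $w\in X_v$ with $y\in T_v\cup T_w$. Then $T_v\subseteq U_y$ or $T_w\subseteq U_y$. The node $x_w$ lies in both $T_v$ and $T_w$, so $x_w\in U_y$. As $\rho(x_w)=v$, the claim follows.

Thus every node lies in at most $m^4$ of the subtrees $S_v$. By (F1), they can be coloured with $m^4$ colours so that subtrees of the same colour are disjoint. If $S_v$ and $S_{v'}$ are disjoint, there is no edge between $X_v$ and $X_{v'}$. Therefore $\chi(X)\le m^4\max_v\chi(X_v)\le m^4\max_v\chi(Y_v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
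Put $g(\mu)=2\mu^2+5\mu$. We use induction on $\mu$. If $\mu=0$, then $G$ is edgeless and the claim holds.

Let $\mu\ge1$, and let $G$ be nonempty with $\tmu(G)\le\mu$ and $\omega(G)\le\omega$. No bag contains an induced matching of size $\mu+1$, so every bag has chromatic number at most $\omega^{2\mu}$ by (F3). Lemma~\ref{lem:non}, the induction hypothesis and the inequality $g(\mu-1)\ge2\mu-2$ give
\[
\chi(Y_v)\le\omega^{2\mu}+(\omega+1)^{g(\mu-1)}\le(\omega^2+1)(\omega+1)^{g(\mu-1)}\le(\omega+1)^{g(\mu-1)+2}
\]
for every $v$. By Lemma~\ref{lem:hit}, we can lower the clique number of $G$ by deleting a set of chromatic number at most $(\omega+1)^{4\mu+g(\mu-1)+2}$.

The same holds for every nonempty induced subgraph of $G$, with its own minimal decomposition. After at most $\omega$ such deletions nothing remains. Hence
\[
\chi(G)\le\omega\,(\omega+1)^{g(\mu-1)+4\mu+2}\le(\omega+1)^{g(\mu-1)+4\mu+3}=(\omega+1)^{g(\mu)}.\qedhere
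\]
\end{proof}

\section{Open questions}

Three questions remain. First, for fixed $t$ the exponent of $\mu$ in $K(\mu,t)$ lies between $t/2$ and $t$, and we do not know its value. The same gap occurs with the two parameters exchanged. Second, the exponent in Theorem~\ref{thm:chi} must be at least linear in $\mu$, as is shown by off-diagonal Ramsey graphs with independence number at most $\mu$ \cite{Spencer}. We do not know whether a linear exponent suffices. Third, our proof of Theorem~\ref{thm:chi} relies on tree decompositions, and it leaves open whether classes of bounded sim-width are polynomially $\chi$-bounded.

\begin{thebibliography}{99}
\small

\bibitem{ABC} T.~Abrishami, M.~Bria\'nski, J.~Czy\.zewska, R.~McCarty, M.~Milani\v{c}, P.~Rz\k{a}\.zewski and B.~Walczak. Excluding a clique or a biclique in graphs of bounded induced matching treewidth. \emph{SIAM J. Discrete Math.} 39 (2025), 1189--1200. arXiv:2405.04617.

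\bibitem{AMR} N.~Alon, M.~Milani\v{c} and P.~Rz\k{a}\.zewski. Induced matching treewidth and tree-independence number, revisited. arXiv:2511.03864, 2025.

\bibitem{BKR} B.~Bergougnoux, T.~Korhonen and I.~Razgon. New width parameters for independent set: one-sided-mim-width and neighbor-depth. In \emph{Proc. WG 2023}.

\bibitem{CEL} M.~Chudnovsky, Ajaykrishnan E~S and D.~Lokshtanov. (Treewidth, clique)-boundedness and poly-logarithmic tree-independence. arXiv:2510.15074, 2025.

\bibitem{CR} M.~Chudnovsky and P.~Rz\k{a}\.zewski. Max Weight Independent Set in graphs with no long claws nor large induced bicliques. arXiv:2611.00411, 2026.

\bibitem{Cygan} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DMS} C.~Dallard, M.~Milani\v{c} and K.~\v{S}torgel. Treewidth versus clique number. II. Tree-independence number. \emph{J. Combin. Theory Ser. B} 164 (2024), 404--442.

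\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{HS} S.~Hajebi and S.~Spirkl. Tree-alpha and excluding finitely many graphs. arXiv:2605.01223, 2026.

\bibitem{KKST} D.~Y.~Kang, O.~Kwon, T.~J.~F.~Str{\o}mme and J.~A.~Telle. A width parameter useful for chordal and co-comparability graphs. \emph{Theoret. Comput. Sci.} 704 (2017), 1--17.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{NR2} A.~Nikabadi and P.~Rz\k{a}\.zewski. Induced packing treewidth II. Excluding a clique or a biclique. arXiv:2609.21615, 2026.

\bibitem{NR3} A.~Nikabadi and P.~Rz\k{a}\.zewski. Induced packing treewidth III. Branch decompositions. arXiv:2611.12358, 2026.

\bibitem{NW} M.~Niu and X.~Wang. Sim-width, induced matching treewidth, and tree-independence number in induced $K_{t,t}$-free graphs. arXiv:2609.18648, 2026.

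\bibitem{Sauer} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{Spencer} J.~Spencer. Asymptotic lower bounds for Ramsey functions. \emph{Discrete Math.} 20 (1977), 69--76.

\bibitem{Wagon} S.~Wagon. A bound on the chromatic number of graphs without certain induced subgraphs. \emph{J. Combin. Theory Ser. B} 29 (1980), 345--346.

\bibitem{Yolov} N.~Yolov. Minor-matching hypertree width. In \emph{Proc. SODA 2018}, 219--233.

\end{thebibliography}
\end{document}
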